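# Light-Ray Sum Rules and the Speed of RG Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

In a slow holographic RG flow, the analogue of the inflationary sound speed is the speed $c_r$ at which fluctuations fall into anti-de Sitter space. Baumann, Green and Hartman found a sum rule, in three boundary dimensions, for $1-c_r^2$ plus the square of a cubic coupling. We derive a positive sum rule for $1-c_r^2$ alone, valid in every dimension $d\geq3$ and for every light bulk scalar. It is the low-energy limit of a nonperturbative identity, which assumes unitarity, the averaged null energy condition and the commutators of light-ray operators. The same assumptions give a field theory, holographic or not, a radial coordinate with an exact light cone, and they bound the rate at which operators grow. Independently, we show that the square in the earlier sum rule is exactly the contribution of the one-Goldstone cut. It cancels between the two sides. This gives a second derivation of $c_r\leq1$ from boundary unitarity and accounts for a cancellation found in the DBI action.

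## 1 Introduction

Unitarity and causality restrict which effective field theories (EFTs) can be completed at short distances [1]. The restrictions are most informative as sum rules, which express a low-energy coupling as a positive sum over heavy states. One would like such a formula for the sound speed in the EFT of inflation [2], but the broken boosts of the background obstruct the usual derivation [3].

Baumann, Green and Hartman (BGH) [4] moved the problem to anti-de Sitter (AdS) space. There the same EFT describes a slow RG flow of a unitary, Lorentz-invariant boundary theory [5], and the sound speed becomes the radial infall speed $c_r$. For $d=3$, deep inelastic scattering (DIS) on the boundary gave them

$$
(1-c_r^2)+f(c_2,c_3)\ \propto\ \int_0^1 dx\,x\,{\rm Im}\,\mathcal A(x)\,, \tag{1.1}
$$

where $f$ is a perfect square built from the cubic couplings. Since $f\geq0$, this does not imply $c_r\leq1$, and radial causality had to be imposed separately in the bulk. The origin of the square was left unexplained. BGH also interpreted $c_r$ as the speed of operator growth, but defined that growth only for holographic theories.

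Later work has clarified positivity without boosts in flat space, using amplitudes [6], current correlators [7] and explicit completions [8]. Microcausality now gives optimal bounds on tree-level dispersion relations [9–11]. These results take locality in the direction of propagation as an input. For an RG flow that direction is emergent, so its locality is something to be derived. A separate line of work constrains RG flows with the averaged null energy [12, 13]. In particular, the transverse variance of this energy was recently used to study scale and conformal invariance in four dimensions [14, 15].

In this paper, we will show that this variance, $R^2$, acts as the square of the holographic coordinate, and that its dynamics determines $c_r$. Our main result is

$$
1-c_r^2=\frac{1}{4\langle R^2\rangle}\sum_{M_X>\Lambda}M_X^2\,\big|\langle X|R^2|\psi\rangle\big|^2\,. \tag{1.2}
$$

Here $\psi$ is a light wavepacket, and $\Lambda$ separates it from the heavy states $X$. The formula is the EFT limit of an exact identity, and it contains no cubic couplings. It has the structure of the Thomas–Reiche–Kuhn sum rule, in the monopole form familiar from nuclear physics [16]. We will also define operator growth without holography, bound its speed, and show that propagation in $R$ has a sharp light cone.

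These results rest on one assumption about high energies, the light-ray commutator (2.5). We will therefore give a second derivation of a sum rule for $1-c_r^2$, which uses only the assumptions of BGH. It consists of computing the one-Goldstone contribution to the right-hand side of (1.1), in any dimension, and finding that it equals $f$.

**Outline.** Section 2 introduces the size operator and derives the bounds on its growth. Section 3 obtains the sum rule, matches it to the bulk, and tests it. Section 4 returns to DIS, and Section 5 concludes. Appendix A discusses the light-ray commutator, Appendix B proves the light cone, and Appendix C computes the Goldstone cut.

**Notation and conventions.** The boundary has dimension $d\geq3$ and metric $-2\,du\,dv+d\mathbf x^2$. The generators of translations in $u$ and $v$ are $P^-$ and $P^+$, and the invariant mass is $M^2=2P^+P^--\mathbf P^2$. The trace of the stress tensor is $\Theta$, with its vacuum value subtracted. Bulk and boundary derivatives are $\nabla$ and $\partial$.

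## 2 From RG Flow to Light Rays

We first recall the EFT of a slow flow. We then set holography aside and study the size of a state in a general quantum field theory.

### 2.1 Slow RG Flows

The bulk metric is $dr^2+a^2dx^2$, with $a=e^{Hr}=1/(Hz)$. The Goldstone boson of radial translations enters through $U=r+\pi$, with Lagrangian [4, 5]

$$
\mathcal L=H'\Big[(\nabla U)^2-2\sum_{n\geq2}\frac{c_n}{n!}\big((\nabla U)^2-1\big)^n\Big]+\cdots . \tag{2.1}
$$

A power of the Planck mass has been absorbed into $H'<0$. The dots contain the potential that cancels the tadpole, and terms with more derivatives. We work in the decoupling limit, where the geometry is exactly AdS and the $c_n$ are constant. With $\pi'\equiv\partial_r\pi$, the quadratic action is

$$
\mathcal L_2=H'\big[c_r^2\,\pi'^2+a^{-2}(\partial\pi)^2\big],\qquad c_r^2=1-4c_2\,. \tag{2.2}
$$

The symmetry breaking scale is $f_\pi^{d+1}=2|H'|c_r$. The EFT is weakly coupled at local energies below $\Delta_{\rm gap}H$, where $\Delta_{\rm gap}\gg1$.

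### 2.2 The Size of a State

Let $\mathcal E(\mathbf x)=\int dv\,T_{vv}$ be the averaged null energy on a plane of constant $u$. Its lowest moments are

$$
P^+=\int d^{d-2}x\ \mathcal E\,,\qquad \mathbf B=\int d^{d-2}x\ \mathbf x\,\mathcal E\,,\qquad K=\int d^{d-2}x\ \mathbf x^2\,\mathcal E\,. \tag{2.3}
$$

The first two are Poincaré generators. Following [14, 15], we consider the variance

$$
S\equiv R^2\equiv\frac{K}{P^+}-\frac{\mathbf B^2}{(P^+)^2}\,. \tag{2.4}
$$

For two free particles, $R$ is the variable $\zeta$ of light-front holography [17].

We use three properties of the theory:

1. It is unitary and Poincaré invariant, with $M^2\geq0$.
2. The operators $\mathcal E(\mathbf x)$ are non-negative [18] and commute on a common null plane [19]. Hence $S\geq0$, and $R$ is well defined.
3. The second moment obeys

$$
[K,[P^-,K]]=4K\,. \tag{2.5}
$$

As is usual in current algebra, we take these operators to be defined on smooth wavepackets and their commutators to exponentiate.

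Equation (2.5) is a special case of the light-ray algebra of Córdova and Shao [20]. In a CFT, it follows from the conformal algebra. Appendix A shows that it survives relevant deformations in light-front quantization. We treat it as our assumption about the UV. It replaces the Regge bound assumed by BGH.

To convert (2.5) into a statement about $S$, define $\Gamma(A,B)=[A,[P^-,B]]$. Poincaré invariance gives

$$
i[P^-,B^i]=P^i,\qquad i[P^i,K]=2B^i,\qquad i[P^i,B^j]=\delta^{ij}P^+,
$$

so that $\Gamma(K,B^i)=2B^i$ and $\Gamma(B^i,B^j)=\delta^{ij}P^+$. All of these values of $\Gamma$ commute with $K$, $\mathbf B$ and $P^+$. On functions of these operators, $\Gamma$ is therefore symmetric and obeys the product rule in each argument. This gives

$$
\Gamma(S,S)=\frac{4K}{(P^+)^2}-\frac{8\mathbf B^2}{(P^+)^3}+\frac{4\mathbf B^2}{(P^+)^3}=\frac{4S}{P^+}\,.
$$

Since $S$ commutes with $P^+$ and $\mathbf P$, we obtain

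$$
[S,[M^2,S]]=8S\,. \tag{2.6}
$$

From now on, we hold $P^+$ and $\mathbf P$ fixed and use normalized wavepackets in the remaining variables.

### 2.3 A Speed Limit for Operator Growth

Given a smeared operator $W$, let $\psi\propto W|0\rangle$. We define its growth curve and its proper time by

$$
\bar R^2=\langle\psi|S(u)|\psi\rangle,\qquad t=\frac{\bar M u}{P^+},\qquad \bar M^2=\langle\psi|M^2|\psi\rangle\,. \tag{2.7}
$$

Writing $\mathcal D=\frac i4[M^2,S]$, the Heisenberg equation is $\partial_uS=2\mathcal D/P^+$. Hence $d\bar R/dt=\langle\mathcal D\rangle/(\bar M\bar R)$.

By (2.6), the expansion of the following expression in nested commutators stops at second order:

$$
e^{-i\alpha S}M^2e^{i\alpha S}=M^2+4\alpha\,\mathcal D+4\alpha^2S\,. \tag{2.8}
$$

The left-hand side is non-negative for every real $\alpha$. The expectation value of the right-hand side therefore has non-positive discriminant, $\langle\mathcal D\rangle^2\leq\bar M^2\bar R^2$. We conclude that

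$$
\boxed{\ \Big|\frac{d\bar R}{dt}\Big|\leq1\ } \tag{2.9}
$$

for every state and at every point of the flow.

The same relation also constrains the tails of the distribution of $R$. Consider the equation $(\partial_t^2+M^2)\Psi=0$, which in a holographic theory is the bulk wave equation at zero spatial momentum. Let $\psi_1$ be supported on $R\leq R_1$, and let $\psi_2$ be supported on $R\geq R_2>R_1$. In Appendix B, we prove that

$$
\boxed{\ \langle\psi_2|\cos(Mt)|\psi_1\rangle=0\quad\text{for}\quad|t|<R_2-R_1\ } \tag{2.10}
$$

This is radial causality, stated entirely in boundary terms. It requires neither large $N$ nor a large gap.

## 3 Bounds from Oscillator Strengths

We now use (2.6) to find what makes a particle fall more slowly than light. We derive an exact identity in §3.1 and evaluate it for slow flows in §3.2. We test it in §3.3 and describe its saturation in §3.4.

### 3.1 An Exact Sum Rule

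The expectation value of (2.6) is

$$
\|MS\psi\|^2-{\rm Re}\,\langle S\psi|SM^2\psi\rangle=4\langle S\rangle\,. \tag{3.1}
$$

Let $\mathcal P$ project onto the states with $M\leq\Lambda$, and let $\bar{\mathcal P}=1-\mathcal P$. We define a running speed by keeping only these states in the first term:

$$
c^2(\Lambda)\equiv\frac{\|M\mathcal PS\psi\|^2-{\rm Re}\,\langle S\psi|SM^2\psi\rangle}{4\langle S\rangle}\,. \tag{3.2}
$$

Equation (3.1) then becomes

$$
1-c^2(\Lambda)=\frac1{4\langle S\rangle}\sum_{M_X>\Lambda}M_X^2\,|\langle X|S|\psi\rangle|^2\,. \tag{3.3}
$$

Thus $c^2(\Lambda)$ is non-decreasing and tends to one in the UV. Integrating out states can only lower it.

The matrix elements in (3.3) measure the breaking of conformal invariance. Conservation of the stress tensor gives the virial identity (see Appendix A and [15])

$$
[M^2,[M^2,S]]=-8(M^2+\mathcal T),\qquad \mathcal T\equiv P^+\!\int dv\,d^{d-2}x\ \Theta\,. \tag{3.4}
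$$

Between states of different mass, this implies

$$
\langle X|S|Y\rangle=-\frac{8\,\langle X|\mathcal T|Y\rangle}{(M_X^2-M_Y^2)^2}\,. \tag{3.5}
$$

The sum in (3.3) therefore describes the absorption of a lightlike probe coupled to $\Theta$. In DIS, the probe is spacelike.

### 3.2 Matching Bulk and Boundary

To find $K$ in the EFT, we turn on its source. The boundary perturbation $\delta g_{uu}=-A(u)\,\mathbf x^2$ shifts $P^-$ by $\frac12AK$. It extends into the bulk as a plane wave (cf. [21]),

$$
ds^2=\frac{dz^2-2\,du\,dv+d\mathbf x^2-A(u)\,h\,du^2}{H^2z^2},\qquad\Big(\partial_z^2-\frac{d-1}z\partial_z+\partial_{\mathbf x}^2\Big)h=0\,. \tag{3.6}
$$

The regular solution with boundary value $e^{i\mathbf q\cdot\mathbf x}$ is

$$
h=e^{i\mathbf q\cdot\mathbf x}\Big[1-\frac{\mathbf q^2z^2}{2(d-2)}+o(\mathbf q^2)\Big].
$$

Applying $-\partial_{\mathbf q}^2$ at $\mathbf q=0$ gives $h=\mathbf x^2+z^2$.

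The wave changes neither the determinant of the metric nor $g^{zz}$, so $U=r$ is still a solution. In the quadratic action (2.2), it only adds $Ah(\partial_v\pi)^2$ to $(\partial\pi)^2$. Setting $\pi=e^{-iP^+v}z^{(d-1)/2}\psi$, the equation of motion is

$$
i\partial_u\psi=\Big[\frac{-\partial_{\mathbf x}^2+M^2}{2P^+}+\frac12A\,P^+(\mathbf x^2+z^2)\Big]\psi\,,
$$

where $M^2$ is given below. We read off $K=P^+(\mathbf x^2+z^2)$, while $\mathbf B=P^+\mathbf x$. On one-Goldstone states, we therefore have

$$
S=z^2,\qquad M^2=c_r^2\Big(-\partial_z^2+\frac{d^2-1}{4z^2}\Big). \tag{3.7}
$$

These operators satisfy

$$
[z^2,[M^2,z^2]]=8c_r^2z^2,\qquad[M^2,[M^2,z^2]]=-8c_r^2M^2 . \tag{3.8}
$$

The second relation gives $\bar R^2=R_0^2+c_r^2t^2$, with $t$ measured from the minimum. Our definition thus reproduces the growth at speed $c_r$ found by BGH. The first relation falls short of the exact commutator (2.6) by a factor of $c_r^2$. States outside the EFT must supply the rest.

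To make this precise, take $\psi$ to be a one-Goldstone state whose wavefunction in $M$ is smooth and supported in $m/2<M<m$. It is located at $z\sim1/m$, where a boundary mass $\Lambda$ corresponds to a local energy $H\Lambda/m$. We choose

$$
m\ll\Lambda\ll\Delta_{\rm gap}\,m\,, \tag{3.9}
$$

so that matrix elements between states below $\Lambda$ can be computed in the EFT.

The mass eigenfunctions are $\sqrt z\,J_{d/2}(Mz/c_r)$. In this basis,

$$
z^2=c_r^2\Big(-\partial_M^2+\frac{d^2-1}{4M^2}\Big).
$$

This operator does not enlarge the support in $M$. Hence $\mathcal PS\psi=z^2\psi$, and likewise for $M^2\psi$. By (3.8), these pieces contribute $4c_r^2\langle S\rangle$ to the numerator of (3.2).

The only other piece is the high-mass overlap, which obeys

$$
|\langle\bar{\mathcal P}S\psi|\bar{\mathcal P}SM^2\psi\rangle|\leq\frac{q_0q_1}{\Lambda^2},\qquad q_n\equiv\|M\bar{\mathcal P}SM^{2n}\psi\|\,.
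$$

Applying (3.3) to $M^{2n}\psi$ gives $q_n\leq2|1-c_r^2|^{1/2}\|zM^{2n}\psi\|+q_{n+1}/\Lambda^2$. Iterating produces a geometric series in $m^2/\Lambda^2$, so that $q_0=O(\bar R)$ and $q_1=O(m^2\bar R)$. The overlap is therefore smaller than $\langle S\rangle$ by a factor of $m^2/\Lambda^2$.

We have found that $c^2(\Lambda)=c_r^2$ in the window (3.9), and we arrive at

$$
\boxed{\ 1-c_r^2=\frac{1}{4\langle R^2\rangle}\sum_{M_X>\Lambda}M_X^2\,\big|\langle X|R^2|\psi\rangle\big|^2\ \geq\ 0\ } \tag{3.10}
$$

The corrections are powers of $m/\Lambda$ and $\Lambda/(\Delta_{\rm gap}m)$, and they vanish for a large gap.

No interaction vertex was needed. The derivation applies equally to any other light scalar $\varphi$, whose radial speed $c$ is set by the operator $\frac12(1-c^2)(\nabla U\cdot\nabla\varphi)^2$. A bulk mass only changes the coefficient of $1/z^2$ in (3.7), which drops out of (3.8).

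### 3.3 Two Checks

**A heavy field.** Consider the radial version of the standard two-field origin of a reduced sound speed (see e.g. [3, 8]):

$$
\mathcal L=-\tfrac12(\nabla\pi)^2-\tfrac12(\nabla\chi)^2-\tfrac12\mu^2\chi^2+\rho\,\chi\,\pi',\qquad\mu\gg H,\quad|\rho|<\mu\,. \tag{3.11}
$$

At low energies, $\chi=\rho\pi'/\mu^2$ and $c_r^2=1-\rho^2/\mu^2$. The mixing term does not couple to the wave (3.6), so $S=z^2$ on both fields. The mass operator is $-\partial_z^2$ plus terms with at most one derivative, and (2.6) holds exactly.

Now multiply a light wavepacket by $z^2$. The result differs from the light wavepacket built on $z^2\psi$ by the heavy component

$$
\frac{\rho}{\mu^2}\big[z^2\partial_r\psi-\partial_r(z^2\psi)\big]=\frac{2H\rho}{\mu^2}\,z^2\psi\,.
$$

A heavy particle at depth $z$ has $M^2\simeq\mu^2/(Hz)^2$. The right-hand side of (3.10) is then $\rho^2/\mu^2$, as it should be. At the quadratic level, this model realizes every value $0<c_r\leq1$.

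**A general geometry.** The speed limit (2.9) can also be tested away from the slow limit. For a metric $b(z)^{-2}(dz^2+dx^2)$ in Einstein gravity, the wave profile is $h=\mathbf x^2+S(z)$. With primes denoting $\partial_z$, it obeys

$$
S''=(d-1)\frac{b'}bS'-2(d-2),\qquad S'=2(d-2)\,b^{d-1}\!\int_z^\infty\! dz'\, b^{1-d}\,.
$$

The null energy condition says that $b$ is convex. Bounding $b$ from below by its tangent at $z$ gives $S'\leq2b/b'$, and hence $S''\leq2$. Multiplying by $S'\geq0$ and integrating from the boundary, we get $S'^2\leq4S$. Thus $dR/dz\leq1$, and a particle on a radial null geodesic obeys (2.9).

### 3.4 Saturation

For a large gap, the sum in (3.10) is dominated by processes that are local in the bulk. Using (3.5), it equals

$$
\frac{16}{\langle R^2\rangle}\sum_X\frac{|\langle X|\mathcal T|\psi\rangle|^2}{M_X^6}\,.
$$

The source of $\mathcal T$ is a Weyl factor $\sigma(u)$, which shifts $M^2$ by $-2\sigma\mathcal T$. Because the source is lightlike, its bulk profile is independent of $z$. It is a Goldstone wave of canonical amplitude $f_\pi^{(d+1)/2}\sigma/H$. The radial momentum of the target is of order $H$ and can be neglected.

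Let $\mathcal M(s)$ be the flat-space forward amplitude of two Goldstones without radial momentum. The optical theorem at depth $z$ gives

$$
4\sum_X|\langle X|\mathcal T|\psi\rangle|^2\,\delta(M_X^2-y)=\frac{f_\pi^{d+1}}{\pi H^2}\,\big\langle a^2\,{\rm Im}\,\mathcal M(y/a^2)\big\rangle .
$$

Integrating against $y^{-3}$ produces $\langle(Ha)^{-2}\rangle=\langle R^2\rangle$. The dependence on the wavepacket cancels, leaving

$$
1-c_r^2=\frac{4f_\pi^{d+1}}{\pi}\int_0^\infty\frac{ds}{s^3}\,{\rm Im}\,\mathcal M(s)\,. \tag{3.12}
$$

This is a third check. The quartic vertex of (2.1) gives $\mathcal M=(1-c_r^2)s^2/(2f_\pi^{d+1})$, so (3.12) is the dispersion relation of [1], with the correct coefficient.

For $c_r=1$, every production amplitude from this initial state must vanish. Suppose that $c_{n+1}$, with $n\geq2$, is the first non-zero coupling in (2.1). Consider the production of $n$ Goldstones with radial momenta $k_i$. At lowest order in energy, only the vertex $\pi'^n(\partial\pi)^2$ contributes, since the other diagrams have a radial derivative on an initial leg. The amplitude has magnitude

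$$
2^n\,|c_{n+1}|\,f_\pi^{-n(d+1)/2}\,s\prod_i|k_i|\neq0\,.
$$

Loops and higher-derivative operators carry more powers of energy and cannot cancel it. In the large-gap limit, saturation therefore sets every $c_n$ to zero, including those with $n>3$ that did not enter (1.1). This argument does not cover all operators with more than one derivative per field.

## 4 Back to Deep Inelastic Scattering

Equations (1.1) and (3.10) have different left-hand sides. In this section, we explain the difference without using the light-ray commutator.

### 4.1 The Goldstone Cut

We rescale the radial coordinate by $c_r$ and write $w=z/c_r$. The rescaled curvature and $f_\pi$ only give an overall factor, so we set them to one. With $\pi'=-w\partial_w\pi$, the relevant vertices are [4]

$$
\mathcal L_{\rm int}=\frac1{3!}\big[\lambda_3\,w^2\pi'(\partial\pi)^2+\tilde\lambda_3\,\pi'^3\big]+\frac{\lambda_4}{4!}\,w^4(\partial\pi)^4, \tag{4.1}
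$$

where

$$
\lambda_3=\frac{12c_2}{c_r},\qquad\tilde\lambda_3=\frac{12c_2+8c_3}{c_r^3},\qquad\lambda_4=3(1-c_r^2)\,.
$$

The target has momentum $P$ and the probe has momentum $q$, with $|P^2|\ll q^2=1$. Their bulk profiles are $w^d$ and

$$
k(w)=\frac{2^{1-d/2}}{\Gamma(d/2)}\,w^{d/2}\,\mathrm K_{d/2}(w)\,.
$$

Let $\mathcal A(x)$ be the forward amplitude, with $1/x=-2P\cdot q$. Following BGH, we assume that it is analytic away from the cut $-1\leq x\leq1$ and grows more slowly than $x^{-2}$ at small $x$. The coefficient of $x^{-2}$ in its large-$x$ expansion is then

$$
\mathcal A_2=\frac2\pi\int_0^1dx\,x\,{\rm Im}\,\mathcal A(x),\qquad{\rm Im}\,\mathcal A\geq0\,. \tag{4.2}
$$

The exchanged Goldstone has a continuous boundary mass, so it contributes to the right-hand side already at tree level. In Appendix C, we find

$$
{\rm Im}\,\mathcal A_\pi(x)=\frac\pi8\,n_d^2\,g^2\,x^{3d/2}(1-x)^{d/2}(1-2x)^2,\qquad g\equiv d\,\tilde\lambda_3-\frac{3d+2}3\lambda_3\,, \tag{4.3}
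$$

with $n_d=2^{1+d/2}d!/\Gamma(d/2)$. The two cubic vertices produce the same shape, and so only the combination $g$ appears. This is the origin of the perfect square.

We also show there that the exchange diagrams contribute to $\mathcal A_2$ exactly the moment of (4.3). Adding the contact diagram gives

$$
\mathcal A_2=\frac{I_d}2\big[(1-c_r^2)+f_d\big],\qquad f_d=\frac{g^2}{4(d+1)^2},\qquad I_d\equiv\int_0^\infty dw\,w^{d+3}k^2\,. \tag{4.4}
$$

For $d=3$, we have $I_3=495/4$. BGH normalize each target leg with a factor of $1/3$, so their coefficient should be

$$
\frac{\mathcal A_2}9=\frac{55}{24}\lambda_4+\frac{55}{512}\Big(3\tilde\lambda_3-\frac{11}3\lambda_3\Big)^2=\frac{55}{24}\lambda_4+\frac{495}{512}\tilde\lambda_3^2-\frac{605}{256}\lambda_3\tilde\lambda_3+\frac{6655}{4608}\lambda_3^2\,.
$$

All four numbers agree with [4], where they were obtained by direct integration of Witten diagrams.

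### 4.2 The Subtracted Sum Rule

It is standard to remove the calculable low-energy part of a dispersive integral [22]. Here that part is all of $f_d$, and (4.2) becomes

$$
\boxed{\ 1-c_r^2=\frac4{\pi I_d}\int_0^1dx\,x\,\big[{\rm Im}\,\mathcal A-{\rm Im}\,\mathcal A_\pi\big]\ } \tag{4.5}
$$

To see that the right-hand side is non-negative, note that the local energy of the process is of order $x^{-1/2}$. Choose $x_0$ with $\Delta_{\rm gap}^{-2}\ll x_0\ll1$. For $x>x_0$, the EFT applies and the bracket vanishes at leading order. For $x<x_0$, the first term is non-negative, while the second contributes only $O(f_d\,x_0^{3d/2+2})$. The assumptions of BGH are thus sufficient to give $c_r\leq1$, for any $c_3$ and any $d\geq3$.

Equation (4.5) also settles a question about the DBI action, for which $c_3=-\frac32(1-c_r^2)c_2$. In this case,

$$
f_d=\frac{(1-c_r^2)^2}{(d+1)^2c_r^2}\,,
$$

whereas generically $f_d\sim c_r^{-6}$ at small $c_r$. BGH suggested that this difference reflects softer UV behavior in DBI. We see that it comes entirely from the low-energy vertex $g$. The high-energy integral equals $1-c_r^2$ in both cases.

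## 5 Conclusions

The transverse size of the null energy obeys the same double commutator as the position of a particle with unit speed. Together with $M^2\geq0$, this gave a speed limit for operator growth and an exact radial light cone. In a slow holographic flow, the light particle accounts for a fraction $c_r^2$ of the commutator, and heavier states account for the rest. Deep inelastic scattering leads to a sum rule for the same quantity once the one-Goldstone cut is removed.

The results have three limitations. First, we have not derived (2.5) from the Wightman axioms, although Section 4 does not depend on it. Second, $c_r$ is an EFT parameter, and its identification with the exact quantity $c^2(\Lambda)$ holds up to corrections that vanish for a large gap. Third, the argument uses boundary Poincaré invariance and a positive mass operator. Inflation has neither, and we make no claim about its sound speed. Finding a cosmological substitute for the size operator remains an open problem.

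## A The Light-Ray Commutator

Define $\mathcal N^i=\int dv\,T^{ui}$. Conservation gives $\partial_u\mathcal E=-\partial_i\mathcal N^i$, and hence

$$
i[P^-,K]=2D,\qquad D\equiv\int d^{d-2}x\ x^i\mathcal N_i\,. \tag{A.1}
$$

For unitary CFTs, under a closure hypothesis, the algebra of [20] states that $\mathcal N$ generates transverse diffeomorphisms of $\mathcal E$. In our conventions,

$$
i\Big[\int\xi^i\mathcal N_i\,,\int F\,\mathcal E\Big]=\int(\xi^i\partial_iF)\,\mathcal E\,.
$$

Taking $\xi^i=x^i$ and $F=\mathbf x^2$ gives $i[D,K]=2K$, which is equivalent to (2.5). This special case needs no closure hypothesis, because at $u=0$ the operator $K$ is a special conformal generator.

Now deform the CFT by a scalar primary $\Phi$. In light-front quantization [23], $T_{vv}$ is unchanged on the plane $u=0$, while

$$
P^-=P^-_{\rm UV}+\lambda\int dv\,d^{d-2}x\ \Phi\,.
$$

On this plane, $K$ acts as $[K,\Phi]\propto\mathbf x^2\partial_v\Phi$, since the other terms in the special conformal transformation are proportional to $u$. The variation is a total derivative in $v$. The deformation therefore commutes with $K$, and (2.5) keeps its UV value for all $\lambda$. The same is true of any counterterm of this form.

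Light-ray commutators can fail at a fixed order in the bulk expansion and be restored by heavy states [24]. Equation (3.8) is an example.

For the virial identity, we use conservation a second time to get $\partial_u^2K=2\int T^{ii}$, where the integral is over the null plane. Since $\Theta=T^{ii}-2T^{uv}$ and $P^-=\int T^{uv}$, we have

$$
\partial_u^2K=4P^-+2\int\Theta\,,\qquad\partial_u^2\mathbf B^2=2\mathbf P^2 .
$$

Thus $\partial_u^2S=2(M^2+\mathcal T)/(P^+)^2$. Replacing $\partial_u$ by $i[M^2,\,\cdot\,]/(2P^+)$ gives (3.4).

## B Proof of the Radial Light Cone

The method is the weighted resolvent estimate of Combes and Thomas. Its connection to finite propagation speed is known for differential operators [25]. We show that (2.6) is enough to carry it out.

Equation (2.8) gives $[M^2,e^{i\alpha S}]=e^{i\alpha S}(4\alpha\mathcal D+4\alpha^2S)$, and (2.6) gives $[S,\mathcal D]=2iS$. It follows that

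$$
[e^{i\beta S},[M^2,e^{i\alpha S}]]=-8\alpha\beta\,S\,e^{i(\alpha+\beta)S}\,.
$$

By Fourier superposition, any smooth functions $F$ and $G$ that are constant near $R=0$ and at large $R$ satisfy

$$
[G(R),[M^2,F(R)]]=2F'(R)\,G'(R)\,. \tag{B.1}
$$

Taking $G=e^\phi$ and $F=e^{-\phi}$, for real $\phi(R)$, we obtain

$$
\tfrac12\big(e^\phi M^2e^{-\phi}+e^{-\phi}M^2e^\phi\big)=M^2-\phi'^2\geq-\phi'^2\,. \tag{B.2}
$$

Fix $0<\ell<R_2-R_1$. There is an $\epsilon>0$ such that, for every $\kappa>0$, we can choose $\phi$ with the following properties:

- $\phi=0$ on a neighborhood of $R\leq R_1$.
- $\phi=\kappa\ell$ for $R\geq R_2$.
- $\phi'^2\leq(1-\epsilon)\kappa^2$ everywhere.

Let $\eta=e^\phi(M^2+\kappa^2)^{-1}\psi_1$. Since $e^\phi\psi_1=\psi_1$, equation (B.2) gives

$$
\|\eta\|\geq{\rm Re}\,\langle\eta|\psi_1\rangle={\rm Re}\,\langle\eta|e^\phi(M^2+\kappa^2)e^{-\phi}|\eta\rangle\geq\epsilon\kappa^2\|\eta\|^2 .
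$$

Using $e^{-\phi}\psi_2=e^{-\kappa\ell}\psi_2$, we conclude that

$$
|\langle\psi_2|(M^2+\kappa^2)^{-1}|\psi_1\rangle|\leq\frac{e^{-\kappa\ell}}{\epsilon\kappa^2}\,. \tag{B.3}
$$

The function $C(t)=\langle\psi_2|\cos(Mt)|\psi_1\rangle$ is bounded and continuous. Its Laplace transform is $\kappa$ times the matrix element in (B.3). Consider

$$
L(\kappa)=\int_0^\ell dt\ e^{\kappa(\ell-t)}C(t)\,.
$$

This is an entire function of exponential type, and it is bounded for ${\rm Re}\,\kappa\leq0$. It is also bounded on the positive real axis, by (B.3) and $|C|\leq1$.

The Phragmén–Lindelöf theorem, applied in the two remaining quadrants, shows that $L$ is bounded everywhere. It is therefore constant, and the limit $\kappa\to-\infty$ shows that the constant is zero. Hence $C=0$ on $[0,\ell]$. Since $C$ is even and $\ell<R_2-R_1$ was arbitrary, this proves (2.10).

## C The One-Goldstone Structure Function

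Set $\omega=1/x$, so that $(P+q)^2=1-\omega$. We expand the bulk propagator in the modes $\psi_M=w^{d/2}J_{d/2}(Mw)$ and write $\Sigma=1+M^2$. The direct exchange diagram is

$$
\mathcal A_s=\int_0^\infty dM\,M\,\frac{V(M,\omega)^2}{\Sigma-\omega}\,. \tag{C.1}
$$

In this appendix, primes denote $\partial_w$. The vertices (4.1) give

$$
V=-d\,\tilde\lambda_3\!\int\! dw\,w\,k'\psi_M'-\frac{\lambda_3}3\!\int\! dw\,\Big[d\Big(1-\frac\omega2\Big)w\,k\psi_M+\frac\omega2\,w^2(k\psi_M'-k'\psi_M)\Big]. \tag{C.2}
$$

All three integrals reduce to the standard one [26],

$$
N\equiv\int dw\,w\,k\psi_M=n_d\,M^{d/2}\,\Sigma^{-d-1}.
$$

For the first integral, the wave equations imply

$$
(k\psi_M)''=2k'\psi_M'+(1-M^2)k\psi_M+\frac{d-1}w(k\psi_M)' .
$$

Multiplying by $w$ and integrating gives $\int dw\,w\,k'\psi_M'=-\frac12(1-M^2)N$.

For the last integral, we use

$$
\big[w^{1-d}(k\psi_M'-k'\psi_M)\big]'=-\Sigma\,w^{1-d}k\psi_M
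$$

and integrate by parts:

$$
\int dw\,w^2(k\psi_M'-k'\psi_M)=\frac\Sigma{d+2}\int dw\,w^3k\psi_M=\frac{2(d+1)(1-M^2)}{\Sigma}\,N\,.
$$

The second equality follows by applying $-\partial_M^2-M^{-1}\partial_M+d^2/(4M^2)$ to $N$, which inserts $w^2$ into the integrand.

At the pole, $\omega=\Sigma$, the vertex is therefore

$$
V_*(M)=\tfrac12\,g\,(1-M^2)\,N\,. \tag{C.3}
$$

The discontinuity of (C.1) is $\frac\pi2V_*^2$, evaluated at $M^2=(1-x)/x$. This is (4.3).

Away from the pole, $V$ is linear in $\omega$, so $V=V_*+(\omega-\Sigma)V_1$ for some $V_1(M)$. Hence

$$
\frac{V^2}{\Sigma-\omega}=\frac{V_*^2}{\Sigma-\omega}-2V_*V_1+(\Sigma-\omega)V_1^2\,.
$$

The last two terms have convergent $M$-integrals and are at most linear in $\omega$. They do not contribute to $\mathcal A_2$. Neither does the exchange at zero momentum, which is independent of $\omega$. Including the crossed diagram, $\omega\to-\omega$, the total exchange contribution is

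$$
2\int dM\,M\,\frac{V_*^2}{\Sigma^3}=\frac2\pi\int_0^1dx\,x\,{\rm Im}\,\mathcal A_\pi=\frac{g^2n_d^2}4\,\frac{(d+2)^2\,\Gamma(\frac{3d}2+2)\,\Gamma(\frac d2+1)}{\Gamma(2d+5)}\,. \tag{C.4}
$$

Among the contact vertices, only $(\partial\pi)^4$ can produce $\omega^2$. It contributes $\lambda_4I_d/6$, where [26]

$$
I_d=\frac{2^{d+3}\,\Gamma(d+2)^2\,\Gamma(\frac{3d}2+2)\,\Gamma(\frac d2+2)}{\Gamma(\frac d2)^2\,\Gamma(2d+4)}\,. \tag{C.5}
$$

The ratio of (C.4) to (C.5) is $g^2/[8(d+1)^2]$, which establishes (4.4).
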